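\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{quest}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\FillRad}{\operatorname{FillRad}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Normed planes and sharp constants for Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geodesic space is Gromov hyperbolic if its large loops have small filling radius relative to their length, or if its large triangles are slim relative to their perimeter. We settle two problems about the constants in these criteria. First, we show that Wenger's filling radius constant $\alpha_0$ equals $\frac18$. This gives the conjectured sharp threshold $\frac18$ for all spaces whose Dehn function is at most quadratic along some sequence of scales. For arbitrary geodesic spaces we improve the constant $\frac1{73}$ to $\frac1{10}$. Second, we disprove the conjecture of Frigerio and Sisto that the Euclidean plane determines the threshold for slim triangles. The counterexamples are close to the plane normed by a regular octagon, and include universal covers of Riemannian tori.
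\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The {\em filling radius} of a loop is the infimum of the numbers $r$ such that the loop bounds in its $r$-neighborhood. In a Gromov hyperbolic space it is, up to a bounded error, at most logarithmic in the length. Conversely, Gromov observed that a linear bound with a small enough constant forces hyperbolicity \cite{Gro87}. We are interested in the best constant.

For a geodesic space $X$, let $\rho(X)$ be the asymptotic ratio of filling radius to length for loops in $X$. Let $\rho_\infty(X)$ be the same quantity when fillings may leave $X$ and use the Banach space $\ell^\infty(X)\supset X$. Precise definitions are in Section~\ref{sec_fillings}. We always have $\rho_\infty(X)\leq\rho(X)$, and both vanish if $X$ is hyperbolic.

The best known constant in Gromov's criterion, without further assumptions on $X$, has been $\frac1{73}$, and the optimal one is conjectured to be $\frac18$. We refer to the introduction of \cite{Wen08} for an account of this work of Dru\c tu and Papasoglu; see also \cite{Dru01}. Wenger \cite{Wen08} considered the number
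\[
\alpha_0=\inf_V\ \sup_c\ \frac{\FillRad_{\ell^\infty(V)}(c)}{\ell(c)},
\]
where $V$ ranges over all normed planes and $c$ over all Lipschitz loops in $V$. He showed that $\alpha_0$ is the sharp threshold for hyperbolicity among spaces with a quadratic isoperimetric inequality. He proved $\frac3{32}\leq\alpha_0\leq\frac18$ and left the exact value open.

\begin{introthm}\label{thm_alpha}
Every normed plane $V$ contains a parallelogram whose boundary $c$ satisfies
\[\FillRad_{\ell^\infty(V)}(c)\geq\tfrac18\,\ell(c).\]
Consequently, $\alpha_0=\frac18$.
\end{introthm}

This leads to the conjectured threshold under a weak form of the quadratic isoperimetric inequality. Here $\delta^L_X$ denotes the Dehn function of $X$ at mesh $L$.

\begin{introthm}\label{thm_sharp}
Let $X$ be a geodesic space which is not Gromov hyperbolic. Suppose that
\begin{equation}\label{eq_liminf}
\liminf_{r\to\infty}\frac{\delta^L_X(r)}{r^2}<\infty
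\end{equation}
for some $L>0$, or that $\R^2$ embeds quasi-isometrically in $X$. Then
\[\rho(X)\geq\rho_\infty(X)\geq\tfrac18.\]
Equality holds for the standard Cayley graph of $\Z^2$.
\end{introthm}

Thus, for Cayley graphs of groups with at most quadratic Dehn function, such as CAT(0) groups and automatic groups, $\rho$ takes no value in $(0,\frac18)$. The next result needs no isoperimetric assumption.

\begin{introthm}\label{thm_general}
Let $X$ be a geodesic space.
\begin{enumerate}
\item If $\rho(X)\leq\frac1{10}$, then $X$ is Gromov hyperbolic.
\item If $\rho(X)\leq\frac18$, then $\delta^L_X(r)=O(r^{5/2})$ for some $L>0$.
\end{enumerate}
\end{introthm}

We do not prove the $\frac18$-conjecture for all geodesic spaces. By Theorems~\ref{thm_sharp} and~\ref{thm_general}, a counterexample would contain no quasi-isometrically embedded plane, and its Dehn function would satisfy both $\delta^L_X(r)/r^2\to\infty$ and $\delta^L_X(r)=O(r^{5/2})$.

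\subsection{Slim triangles}
The {\em slimness} of a geodesic triangle is the least $D$ such that each side lies in the closed $D$-neighborhood of the union of the other two. Let $\Omega_X(t)$ be the supremum of the slimness over all geodesic triangles in $X$ of perimeter at most $t$. Making another criterion of Gromov effective, Frigerio and Sisto \cite{FS09} proved that $X$ is hyperbolic if
\[\limsup_{t\to\infty}\frac{\Omega_X(t)}{t}<\frac1{32}.\]
In the Euclidean plane one has $\Omega(t)=\eta_0t$ with
\[\eta_0=\frac12\Big(\frac{\sqrt5-1}2\Big)^{5/2}=0.1501\ldots,\]
and they conjectured that $\frac1{32}$ can be replaced by $\eta_0$. The corresponding statement for area is true: the Euclidean constant $\frac1{4\pi}$ is the sharp isoperimetric threshold for hyperbolicity \cite{Wen08}. For triangles, however, the Euclidean plane is not extremal. Set
\[\eta_8=\frac1{2\,(1+2^{-1/4})^2}=0.1475\ldots\]

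\begin{introthm}\label{thm_slim}
For every $\eps>0$ there exist
\begin{enumerate}
\item a strictly convex normed plane $V$ with $\Omega_V(t)\leq(\eta_8+\eps)\,t$ for all $t>0$;
\item a Riemannian metric on the two-torus whose universal cover $X$ satisfies $\limsup_{t\to\infty}\Omega_X(t)/t\leq\eta_8+\eps$.
\end{enumerate}
These spaces are not Gromov hyperbolic, so the conjecture of Frigerio and Sisto is false.
\end{introthm}

The number $\eta_8$ is the exact constant for straight triangles in the plane whose unit ball is a regular octagon; see Proposition~\ref{prop_octagon}.

\subsection{Strategy}
The loop in Theorem~\ref{thm_alpha} is the parallelogram of an Auerbach basis, familiar from the classical bound $8$ for the perimeter of a unit circle. Its two coordinate functions are $1$-Lipschitz, and they remain so after extension to any larger space. As in Besicovitch's inequality, this prevents a filling from staying close to the boundary.

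For Theorem~\ref{thm_sharp} we find a normed plane in a scaling limit of $X$. Here we follow the method of \cite{Wen08}: fill fat triangles by surfaces of controlled area, show that the surfaces do not disappear in the limit, and differentiate. Gromov's local-to-global theorem supplies fat triangles at every large scale, which is why one sequence of scales suffices in \eqref{eq_liminf}.

For Theorem~\ref{thm_general} we cut a loop by a short chord or a short tripod, and iterate.

For Theorem~\ref{thm_slim} we express the perimeter of a triangle circumscribed about a half-ball as a product of two piecewise linear functions divided by a determinant. Shears preserve the determinant and reduce the problem to a few explicit cases.

\subsection{Further questions}
The following remain open.

\begin{quest}
Is there a geodesic space $X$ with $\frac1{10}<\rho(X)<\frac18$?
\end{quest}

\begin{quest}
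Does every normed plane contain a straight triangle whose slimness is at least $\eta_8$ times its perimeter? Is $\eta_8$ the optimal constant in the theorem of Frigerio and Sisto?
\end{quest}

\subsection{Organization}
Section~\ref{sec_basics} contains definitions and the results we quote. Section~\ref{sec_squares} treats filling radii in normed planes, and Section~\ref{sec_planes} produces normed planes in scaling limits. In Section~\ref{sec_cut} we bound the Dehn function in terms of the filling radius. The octagon is studied in Section~\ref{sec_octagon}. The main results are proved in Section~\ref{sec_main}.

\section{Basics on metric spaces}\label{sec_basics}

\subsection{Notation}
A {\em loop} is a closed rectifiable curve $c$. Its length is $\ell(c)$, and we parametrize it by arclength on $\R/\ell(c)\Z$. We regard a metric space $X$ as a subset of $\ell^\infty(X)$ through the Kuratowski embedding.

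We write $|\cdot|$ for the Euclidean norm on $\R^2$, and $\ell^\infty_2$ for $\R^2$ with the maximum norm. By McShane's theorem, a $1$-Lipschitz map from a subset of a metric space to $\R$ or to $\ell^\infty_2$ has a $1$-Lipschitz extension to the whole space.

\subsection{Fillings}\label{sec_fillings}
Let $X$ be a geodesic space, $Y\supset X$ a metric space, and $c$ a loop in $X$.

\begin{definition}
Let $\sigma>0$. A {\em $\sigma$-filling} of $c$ in $Y$ consists of a triangulated compact surface $\Sigma$ with connected boundary and a map $u$ from its vertices to $Y$, with the following properties.
\begin{itemize}
\item Adjacent vertices have images at distance at most $\sigma$.
\item The boundary vertices are mapped, in order, to points $c(t_0),\ldots,c(t_m)$, where $t_0,\ldots,t_m$ are cyclically ordered and cut $\R/\ell(c)\Z$ into arcs of length at most $\sigma$.
\end{itemize}
The {\em radius} of the filling is the largest distance from a point $u(v)$ to the image of $c$. The infimum of all such radii is denoted by $\Rad^\sigma_Y(c)$.
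\end{definition}

We set
\[
\rho(X)=\inf_{\sigma>0}\ \limsup_{r\to\infty}\ \frac1r\,\sup\{\Rad_X^\sigma(c):\ell(c)\leq r\},
\]
and define $\rho_\infty(X)$ in the same way with $\Rad^\sigma_{\ell^\infty(X)}$. Singular discs, singular surfaces and van Kampen diagrams with bounded cells all give $\sigma$-fillings, with the same radius up to a bounded error. Lower bounds for $\rho(X)$ therefore apply to these notions of filling radius as well.

We will use the following fact: a continuous map $\Sigma\to\R^2$ whose boundary curve has winding number one about the origin takes the value $0$. Indeed, $\partial\Sigma$ is null-homologous modulo $2$ in $\Sigma$.

An {\em $L$-diagram} for $c$ is a cell decomposition of the disc together with a map from its $1$-skeleton to $X$, such that the boundary circle traverses $c$ and the boundary of each $2$-cell traverses a loop of length at most $L$. The least number of $2$-cells in such a diagram is $\Area_L(c)$. The {\em Dehn function} at mesh $L$ is
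\[\delta^L_X(r)=\sup\{\Area_L(c):\ell(c)\leq r\}.\]

\subsection{Hyperbolicity}
Four points satisfy the {\em four-point condition} with constant $\delta$ if, for every labelling, their Gromov products satisfy
\[(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta.\]
If all geodesic triangles with vertices among the four points have slimness at most $D$, then this holds with $\delta=3D$. This follows from the standard estimate $(x|y)_w\leq d(w,[x,y])\leq(x|y)_w+2D$.

We need two theorems of Gromov.

\begin{thm}[{\cite{Gro87}, \cite{Bow95}, \cite[III.H.2]{BH99}}]\label{thm_gap}
If $X$ is geodesic and $\delta^L_X(r)=o(r^2)$ for some $L>0$, then $X$ is Gromov hyperbolic.
\end{thm}

\begin{thm}[{\cite{Gro87}, \cite[Theorem~A.1]{Cou14}}]\label{thm_local}
There is a universal constant $K$ with the following property. Let $X$ be geodesic and $R>0$. Suppose that $\pi_1(X)$ is normally generated by closed curves of diameter at most $R/K$, and that any four points in a ball of radius $R$ satisfy the four-point condition with constant $R/K$. Then $X$ is Gromov hyperbolic.
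\end{thm}

\subsection{Currents}
We use integral currents in the sense of Ambrosio and Kirchheim \cite{AK00}, and write $\M$ for mass. A loop $c$ defines an integral cycle $\cur c$ by
\[\cur c(g,f)=\int(g\circ c)\,(f\circ c)'\,dt.\]
The number $\FillRad_Y(c)$ in Theorem~\ref{thm_alpha} is the infimum of all $r$ such that $\cur c$ bounds an integral $2$-current in $Y$ supported in the $r$-neighborhood of $c$.

In a Banach space, a loop of length at most $L$ bounds a cone of mass at most $C_0L^2$ which lies in its $L$-neighborhood. Here $C_0$ is universal. The support of a nonzero integral $2$-current contains a bilipschitz image of a compact subset of $\R^2$ of positive measure \cite[Theorem~4.5]{AK00}.

\begin{thm}[{\cite[Theorem~1.2]{Wen11}}]\label{thm_compact}
Let $Y_n$ be complete metric spaces of uniformly bounded diameter. Let $T_n$ be integral $2$-currents in $Y_n$ with $\M(T_n)+\M(\partial T_n)$ bounded. After passing to a subsequence, there are isometric embeddings of the $Y_n$ into one complete metric space $Z$, and an integral current $T$ in $Z$, such that $T_n\to T$ in the flat distance. That is,
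\[T_n-T=R_n+\partial S_n\]
for integral currents $R_n,S_n$ with $\M(R_n)+\M(S_n)\to0$.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{Kir94}}]\label{thm_diff}
Let $\psi$ be a Lipschitz map from $\R^2$ to a metric space. For almost every $z\in\R^2$ there is a seminorm $\|\cdot\|$ on $\R^2$ such that
\[d(\psi(z'),\psi(z''))=\|z'-z''\|+o(|z'-z|+|z''-z|).\]
\end{thm}

\section{Squares in normed planes}\label{sec_squares}

\begin{lem}\label{lem_auerbach}
For every normed plane $V$ there is a $1$-Lipschitz linear isomorphism $F:V\to\ell^\infty_2$ such that the boundary of the parallelogram $Q=F^{-1}([-1,1]^2)$ has length $8$.
\end{lem}

\begin{proof}
Following Auerbach, choose unit vectors $e_1,e_2$ which maximize $|\det(e_1,e_2)|$. Let $F=(f_1,f_2)$ be the coordinate map of this basis. For every unit vector $v$ we have
\[|f_1(v)|=\frac{|\det(v,e_2)|}{|\det(e_1,e_2)|}\leq1,\]
and likewise $|f_2(v)|\leq 1$. The sides of $Q$ are translates of $[-e_1,e_1]$ and $[-e_2,e_2]$, so each has length $2$.
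\end{proof}

The next lemma gives the matching upper bound, which is known \cite{Wen08}.

\begin{lem}\label{lem_upper}
Every loop $c$ in $\ell^\infty_2$ satisfies $\FillRad_{\ell^\infty_2}(c)\leq\ell(c)/8$, and $\Rad^\sigma_{\ell^\infty_2}(c)\leq\ell(c)/8$ for all $\sigma>0$.
\end{lem}

\begin{proof}
Suppose that $c$ has nonzero winding number about a point $p$ at distance $r>0$ from $c$. Truncating the coordinates defines a $1$-Lipschitz retraction onto the square of side $2r$ centered at $p$. It maps $c$ into the boundary of this square and preserves the winding number. So the image of $c$ covers that boundary, and $\ell(c)\geq8r$.

The winding number function of $c$ is therefore supported in the closed $\ell(c)/8$-neighborhood of $c$. It defines an integral current with boundary $\cur c$, which gives the first claim. It also follows that $c$ is null-homologous in every larger open neighborhood. There it bounds a singular surface, and a fine triangulation gives the second claim.
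\end{proof}

\begin{definition}
A metric space $X$ {\em asymptotically contains} a normed plane $V$ if the following holds. For every finite set $S\subset V$ and every $\lambda>1$, there are arbitrarily large $t$ and maps $j:S\to X$ with
\begin{equation}\label{eq_contain}
t\,\|a-b\|\leq d(j(a),j(b))\leq\lambda t\,\|a-b\|\qquad\text{for all }a,b\in S.
\end{equation}
\end{definition}

\begin{prop}\label{prop_square}
If a geodesic space $X$ asymptotically contains a normed plane, then $\rho_\infty(X)\geq\frac18$.
\end{prop}

\begin{proof}
Let $V$ be the plane, and take $F$ and $Q$ from Lemma~\ref{lem_auerbach}. Fix $\sigma>0$, $\lambda\in(1,2)$ and an integer $m\geq2$. Let $S$ consist of $8m$ points, including the corners, which cut $\partial Q$ into segments of length $1/m$.

Choose $t$ and $j$ as in \eqref{eq_contain}, with $t$ so large that
\[t':=t\,(1-\lambda/m)>\sigma.\]
Join consecutive points of $j(S)$ by geodesics. This gives a loop $c$ in $X$ with $\ell(c)\leq8\lambda t$.

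The map $j(a)\mapsto tF(a)$ is $1$-Lipschitz. Extend it to a $1$-Lipschitz map $G:\ell^\infty(X)\to\ell^\infty_2$. The points $tF(a)$ lie on the boundary of $[-t,t]^2$. The closed ball of radius $\lambda t/m$ about $tF(a)$ contains the image under $G$ of the geodesic starting at $j(a)$. It also contains the segment from $tF(a)$ to the next point of $tF(S)$. Hence $G\circ c$ has distance at least $t'$ from the origin and, suitably oriented, winds once about it.

Let $(\Sigma,u)$ be a $\sigma$-filling of $c$ in $\ell^\infty(X)$, of radius $r$. Extend $G\circ u$ affinely over the triangles to a map $h:\Sigma\to\ell^\infty_2$. Each boundary edge of $h$, together with the corresponding arc of $G\circ c$, lies in a closed $\sigma$-ball centered on $G\circ c$. These balls miss the origin, so $h|_{\partial\Sigma}$ winds once about it. Thus $0$ lies in the image of some triangle.

A vertex $v$ of this triangle satisfies $\|G(u(v))\|_\infty\leq\sigma$, and $G(u(v))$ is within distance $r$ of $G\circ c$. Therefore $r\geq t'-\sigma$. Since $t$ can be arbitrarily large and $\sigma$ was arbitrary,
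\[\rho_\infty(X)\geq\frac{1-\lambda/m}{8\lambda}.\]
Now let $m\to\infty$ and $\lambda\to1$.
\end{proof}

\section{Normed planes in scaling limits}\label{sec_planes}

Call a metric space $W$ a {\em scaling limit} of $X$ if, for all $w_1,\ldots,w_k\in W$, there are numbers $r_n\to\infty$ and points $x_n^1,\ldots,x^k_n\in X$ with
\[r_n^{-1}d(x_n^a,x_n^b)\to d(w_a,w_b)\qquad\text{for all }a,b.\]
Asymptotic cones of $X$ are examples.

\begin{lem}\label{lem_blowup}
Suppose that a scaling limit $W$ of $X$ contains a bilipschitz image of a compact set $A\subset\R^2$ of positive measure. Then $X$ asymptotically contains a normed plane.
\end{lem}

\begin{proof}
Extend the bilipschitz map to a Lipschitz map $\psi:\R^2\to\ell^\infty(W)$. Choose a density point $z\in A$ at which Theorem~\ref{thm_diff} applies, with seminorm $\|\cdot\|$. For every $a\in\R^2$ there are points $a_s\in A$ with $a_s=z+sa+o(s)$ as $s\to0$. Then
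\[s^{-1}d(\psi(a_s),\psi(b_s))\to\|a-b\|.\]
Since $\psi|_A$ is bilipschitz, $\|\cdot\|$ is a norm.

Given a finite set $S$ and $\lambda>1$, fix a sufficiently small $s$. Then approximate the finite set $\{\psi(a_s):a\in S\}\subset W$ by rescaled subsets of $X$. For all large $n$ this gives \eqref{eq_contain} with $t=\lambda^{-1/2}sr_n$.
\end{proof}

\begin{prop}\label{prop_plane}
Let $X$ be a geodesic space which satisfies \eqref{eq_liminf} and is not Gromov hyperbolic. Then $X$ asymptotically contains a normed plane.
\end{prop}

\begin{proof}
Choose $C$ and $r_n\to\infty$ with $\delta^L_X(r_n)\leq Cr_n^2$. In particular, every loop has an $L$-diagram. Every closed curve differs from a geodesic polygon by closed curves of small diameter. Hence $\pi_1(X)$ is normally generated by closed curves of diameter at most $L$.

For large $n$, apply Theorem~\ref{thm_local} with $R=r_n/6$. Since $X$ is not hyperbolic, some four points in a ball of radius $R$ violate the four-point condition with constant $R/K$. Three of them span a geodesic triangle $\triangle_n$ of perimeter at most $r_n$ and slimness greater than $\eps r_n$, where $\eps=\frac1{18K}$. We may assume $\eps<1$.

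From now on we divide the metric of $\ell^\infty(X)$ by $r_n$. Then $\triangle_n$ has perimeter at most $1$. One of its sides $[x_n,y_n]$ contains a point $p_n$ at distance more than $\eps$ from the other two sides. Consider the $1$-Lipschitz functions
\[f_n=d(x_n,\cdot),\qquad g_n=\max\{0,\ \eps-d(p_n,\cdot)\}.\]
The function $g_n$ vanishes on the other two sides, and $f_n$ is the arclength parameter on $[x_n,y_n]$. With the orientation from $x_n$ to $y_n$ we get
\begin{equation}\label{eq_pairing}
\cur{\triangle_n}(g_n,f_n)=\int_{-\eps}^{\eps}(\eps-|s|)\,ds=\eps^2.
\end{equation}

Take a diagram for $\triangle_n$ with at most $Cr_n^2$ cells, and fill each cell by a cone. The sum is an integral current $T_n'$ with
\[\partial T'_n=\cur{\triangle_n},\qquad \M(T_n')\leq C_0CL^2.\]
Its support lies within distance $L/r_n$ of $X$.

By the slicing theorem \cite[Theorems~5.6 and~5.7]{AK00}, there is $t_n\in(1,2)$ such that the restriction $T_n$ of $T_n'$ to the closed ball $Y_n$ of radius $t_n$ about $p_n$ is an integral current with
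\[\partial T_n=\cur{\triangle_n}+\Gamma_n.\]
Here $\Gamma_n$ is supported on the sphere of radius $t_n$, and $\M(\Gamma_n)\leq\M(T'_n)$. Since $g_n$ vanishes on this sphere, \eqref{eq_pairing} gives
\[\partial T_n(g_n,f_n)=\eps^2.\]

Theorem~\ref{thm_compact} now provides, along a subsequence, embeddings $Y_n\subset Z$ and a limit current $T$. We claim that $T\neq0$. Otherwise $\partial T_n=\partial R_n$ with $\M(R_n)\to0$. Extend $f_n$ and $g_n$ to $1$-Lipschitz functions on $Z$, keeping $g_n$ bounded. Then
\[\eps^2=\partial R_n(g_n,f_n)=R_n(1,g_n,f_n)\leq\M(R_n)\to0,\]
a contradiction.

Mass on open sets is lower semicontinuous under this convergence. So every point of $\spt T$ is a limit of points of $\spt T_n$, and those points are within distance $L/r_n$ of the rescaled space $X$. Hence $\spt T$ is a scaling limit of $X$. As $T$ is a nonzero integral $2$-current, Lemma~\ref{lem_blowup} applies.
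\end{proof}

\section{Cutting loops}\label{sec_cut}

In this section $X$ is a geodesic space.

\begin{lem}\label{lem_tripod}
Let $c$ be a loop of length $\ell>2\sigma$ which has a $\sigma$-filling of radius $r$ in $X$. Then there are $p\in X$ and parameters $t_1,t_2,t_3$ with $d(p,c(t_i))\leq r+\sigma$ for all $i$, which cut $\R/\ell\Z$ into three possibly trivial arcs of length at most $\ell/2$.
\end{lem}

\begin{proof}
Let $(\Sigma,u)$ be the filling. For each vertex $v$ choose a parameter $t(v)$ with $d(u(v),c(t(v)))\leq r$, using the given parameters on the boundary. Extend $v\mapsto e^{2\pi i\,t(v)/\ell}$ affinely to a map $\Sigma\to\mathbb C$.

The boundary curve winds once about the origin, so the image of some triangle $v_1v_2v_3$ contains $0$. The parameters $t_i=t(v_i)$ then cut the circle into arcs of length at most $\ell/2$. Take $p=u(v_1)$.
\end{proof}

\begin{prop}\label{prop_dehn}
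If $\rho(X)\leq\frac1{10}$, then $\delta_X^L(r)=O(r^\beta)$ for some $L>0$ and some $\beta<2$. If $\rho(X)\leq\frac18$, then the same holds with $\beta=\frac52$.
\end{prop}

\begin{proof}
Put $w=0.201$ in the first case and $w=0.251$ in the second. There are $\sigma>0$ and $L>2\sigma$ such that every loop $c$ of length $\ell>L$ has a $\sigma$-filling of radius $r$ with $2(r+\sigma)\leq w\ell$.

Apply Lemma~\ref{lem_tripod} to such a loop. Let $a_1\ell,a_2\ell,a_3\ell$ be the lengths of the arcs, and put $a=\max a_i\leq\frac12$. We cut $c$ into loops $c_i$ of length at most $\lambda_i\ell$ as follows.
\begin{itemize}
\item If $a\geq0.44$, join the endpoints of the longest arc by a path through $p$ of length at most $w\ell$. This gives two loops, with $\lambda_1=a+w$ and $\lambda_2=1-a+w$.
\item If $a<0.44$, join $p$ to all three points $c(t_i)$ by geodesics. This gives three loops, with $\lambda_i=a_i+w$.
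\end{itemize}
In both cases $0.2\leq\lambda_i\leq0.82$, and gluing diagrams gives
\[\Area_L(c)\leq\sum_i\Area_L(c_i).\]
In the case of three loops we also have
\begin{equation}\label{eq_three}
\sum\lambda_i^2=\sum a_i^2+2w+3w^2\leq0.44+2w+3w^2.
\end{equation}

We claim that there is an exponent $\beta$ as in the statement, independent of $c$, such that
\begin{equation}\label{eq_sum}
\sum\lambda_i^\beta\leq1.
\end{equation}

Let $w=0.201$. For two loops,
\[\lambda_1^2+\lambda_2^2=2\cdot0.701^2+2(\tfrac12-a)^2<0.991.\]
For three loops, \eqref{eq_three} gives $\sum\lambda_i^2<0.97$. Since $\lambda_i\geq\frac15$, inequality \eqref{eq_sum} holds for the number $\beta<2$ defined by $5^{2-\beta}\cdot0.991=1$.

Let $w=0.251$ and $\beta=\frac52$. For two loops, convexity gives
\[\lambda_1^\beta+\lambda_2^\beta\leq0.691^{5/2}+0.811^{5/2}<0.397+0.593<1.\]
For three loops we have $\lambda_i\leq0.691$, and \eqref{eq_three} gives
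\[\sum\lambda_i^\beta\leq\sqrt{0.691}\cdot1.132<1.\]
This proves the claim.

Finally, we show that $\delta^L_X(r)\leq(5r/L)^\beta$ for all $r\geq L/5$. This is clear for $r\leq L$. Suppose it holds on $[L/5,\,0.82\,r]$, and let $c$ be a loop of length $\ell\leq r$. If $\ell\leq L$, then $\Area_L(c)=1$. Otherwise $L/5\leq\lambda_i\ell\leq0.82\,r$, and \eqref{eq_sum} yields
\[\Area_L(c)\leq\sum(5\lambda_i\ell/L)^\beta\leq(5r/L)^\beta.\]
The bound follows by induction over the intervals $[L/5,\,0.82^{-k}L]$.
\end{proof}

\section{The regular octagon}\label{sec_octagon}

For a norm $N$ on $\R^2$, let $\eta(N)$ be the supremum of slimness divided by perimeter over all triangles with {\em straight} sides. Directly from the definition,
\begin{equation}\label{eq_compare}
N\leq N'\leq\lambda N\quad\Longrightarrow\quad\eta(N')\leq\lambda\,\eta(N).
\end{equation}

In the rest of this section $N$ is the norm whose unit ball $B$ is the regular octagon with vertices $e^{ik\pi/4}$. Note that $|\cdot|\leq N$. We abbreviate
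\[\kappa=\frac1{\eta_8}=2\,(1+2^{-1/4})^2=6.777\ldots\]

\begin{prop}\label{prop_octagon}
The octagonal norm satisfies $\eta(N)=\eta_8$.
\end{prop}

\subsection{Circumscribed triangles}
Call a nondegenerate triangle $xyz$ {\em circumscribed} if $0\in[x,y]$ and the lines $xz$ and $zy$ support $B$.

\begin{lem}\label{lem_circ}
Let $xyz$ be a straight triangle with $0\in[x,y]$ such that $[x,z]\cup[z,y]$ misses the interior of $B$. Then there is a circumscribed triangle whose perimeter is not larger.
\end{lem}

\begin{proof}
The triangle is nondegenerate, since otherwise $[x,z]\cup[z,y]$ would contain $0$. Let $B^+$ be the half of $B$ on the same side of the line $xy$ as $z$. The solid triangle contains $B^+$.

Consider the smallest closed cone with apex $x$ which contains $B^+$. One boundary ray passes through $y$. The other lies on a supporting line of $B$ and meets $[z,y]$ at a point $z'$. The triangle $xyz'$ still contains $B^+$, and its perimeter is not larger by the triangle inequality. Now repeat the construction at $y$. This does not change the line $xz'$.
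\end{proof}

Put $N^*(u)=\max_{b\in B}|\det(b,u)|$. For linearly independent $u,v\in\R^2$ define
\[
\Phi(u,v)=\frac{\big(N^*(u)+N^*(v)\big)\big(N(u)+N(v)+N(u+v)\big)}{|\det(u,v)|}.
\]
This function is symmetric in $u$ and $v$. It is invariant under simultaneous scaling and under the symmetries of $B$.

Let $xyz$ be circumscribed, and set $u=z-x$ and $v=y-z$. The triangles $0xz$ and $0zy$ have Euclidean areas $N^*(u)/2$ and $N^*(v)/2$. Hence
\begin{equation}\label{eq_normal}
N^*(u)+N^*(v)=|\det(u,v)|,
\end{equation}
and the perimeter of $xyz$ is $\Phi(u,v)$.

Conversely, any independent pair $(u,v)$ can be scaled to satisfy \eqref{eq_normal}. Take a triangle with these side vectors, and place the origin on $[x,y]$ so that it divides the area in the ratio $N^*(u):N^*(v)$. This triangle is circumscribed.

\subsection{Two special positions}
Call a nonzero vector {\em even} or {\em odd} if its argument is an even or odd multiple of $\pi/8$. Call it {\em special} in either case. The even directions are those of the vertices of $B$.

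\begin{lem}\label{lem_base}
If $u+v$ is even, then $\Phi(u,v)\geq\kappa$. Equality holds for some such pair.
\end{lem}

\begin{proof}
Rotate the associated circumscribed triangle so that its base $[x,y]$ is horizontal and $z$ lies above it. Let $b$ be the length of the base and $H$ the height of $z$. Put $s=2^{-1/2}$.

The triangle contains the vertices $(\pm s,s)$ of $B$. Therefore $H>s$ and $b\,(1-s/H)\geq2s$. The two upper edges of $B$ give the inequality
\[N(\xi_1,\xi_2)\geq(\sqrt2-1)\,|\xi_1|+|\xi_2|,\]
with equality if $|\xi_2|\geq|\xi_1|$. So the perimeter is at least
\begin{align*}
b+(\sqrt2-1)\,b+2H&\geq\frac{2H}{H-s}+2H\\
&=2+2s+\frac{2s}{H-s}+2(H-s)\\
&\geq2+2s+4\sqrt s=\kappa.
\end{align*}

For equality, take $z=(0,s+\sqrt s)$ and let the sides pass through $(\pm s,s)$. Their slopes are $\pm2^{1/4}$. Since
\[1<2^{1/4}<\tan\frac{3\pi}8,\]
these lines support $B$, and all the inequalities above are equalities.
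\end{proof}

\begin{lem}\label{lem_sides}
If $u$ and $v$ are special, then $\Phi(u,v)\geq\kappa$.
\end{lem}

\begin{proof}
Write $u=p\,u_1$ and $v=q\,u_2$ with $p,q>0$ and $|u_1|=|u_2|=1$. Let $\pi-\gamma$ be the Euclidean angle between $u_1$ and $u_2$. Then $\gamma\in(0,\pi)$ is a multiple of $\pi/8$, and $|\det(u,v)|=pq\sin\gamma$.

Put $h_i=N^*(u_i)$, $n_i=N(u_i)$ and $c=\cos\frac\pi8$. The pair $(h_i,n_i)$ equals $(1,1)$ if $u_i$ is even, and $(c,1/c)$ if $u_i$ is odd.

Let $f\leq N$ be a linear functional with $f_i:=f(u_i)\geq0$. Use $N(u+v)\geq pf_1+qf_2$ and then the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq_cs}
\Phi(u,v)\geq\frac{\Big(\sqrt{h_1(n_2+f_2)}+\sqrt{h_2(n_1+f_1)}\Big)^2}{\sin\gamma}.
\end{equation}
Let $e$ be the Euclidean unit vector bisecting the angle between $u_1$ and $u_2$.

\smallskip
{\em Case 1: $\gamma\notin\{\frac{3\pi}8,\frac\pi2\}$.}
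Take $f=\langle e,\cdot\rangle$, so that $f_1=f_2=\sin\frac\gamma2$. Since $h_in_i=1$ and $h_i\geq c$, inequality \eqref{eq_cs} and the inequality of arithmetic and geometric means give
\[\Phi(u,v)\geq\frac{4\,(1+c\sin\frac\gamma2)}{\sin\gamma}.\]
The right-hand side exceeds $10$ for $\gamma=\frac\pi8$. It equals $2+4\sqrt2>7$ for $\gamma=\frac\pi4$. For $\gamma\geq\frac{5\pi}8$ it is at least $4(1+c\sin\frac{5\pi}{16})>7$.

\smallskip
{\em Case 2: $\gamma=\frac\pi2$.}
The vectors $u_1,u_2,e$ have the same parity. Put $n=n_1=n_2$ and $f=n\langle e,\cdot\rangle$. This functional supports $B$ at a vertex in the even case, and along an edge in the odd case. We have $f_i=n/\sqrt2$, so \eqref{eq_cs} gives
\[\Phi(u,v)\geq4+2\sqrt2>6.8.\]

\smallskip
{\em Case 3: $\gamma=\frac{3\pi}8$.}
By symmetry we may assume $u_1=e^{3\pi i/8}$ and $u_2=e^{-\pi i/4}$. Take the edge functional $f=c^{-1}\langle e^{\pi i/8},\cdot\rangle$. Then
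\[h_1=c,\qquad h_2=1,\qquad n_1+f_1=\frac{1+2^{-1/2}}c=2c,\qquad n_2+f_2=\sqrt2.\]
Since $\sin\gamma=c$, inequality \eqref{eq_cs} gives
\[\Phi(u,v)\geq(2^{1/4}+2^{1/2})^2=\kappa.\qedhere\]
\end{proof}

\subsection{Reduction by shears}

\begin{lem}\label{lem_shear}
For every independent pair $(u,v)$ there is $t\in\R$ such that $u'=u+tv$ satisfies $\Phi(u',v)\leq\Phi(u,v)$, and $u'$ is special or $u'+v$ is even.
\end{lem}

\begin{proof}
Let $E$ be the set of $t$ for which $u+tv$ is special or $u+(1+t)v$ is even. This set is finite and nonempty. We may assume $0\notin E$. Let $I$ be the closure of the component of $\R\setminus E$ which contains $0$.

The denominator of $\Phi(u+tv,v)$ does not depend on $t$. The functions $N$ and $N^*$ are linear between consecutive special directions, and $N$ is linear between consecutive even directions. So on $I$ both factors of the numerator are positive affine functions of $t$.

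If $I$ is bounded, their product has concave logarithm and attains its minimum at an endpoint. If $I$ is a half-line, both factors are non-decreasing as $t$ moves away from the endpoint, so the minimum is again attained there. In either case the endpoint belongs to $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_octagon}]
We first show $\Phi\geq\kappa$. By Lemmas~\ref{lem_shear} and~\ref{lem_base} we may assume that $u$ is special. Apply Lemma~\ref{lem_shear} again with the roles of $u$ and $v$ exchanged, which leaves $u$ unchanged. We arrive at a pair covered by Lemma~\ref{lem_base} or by Lemma~\ref{lem_sides}.

Now consider a straight triangle of positive slimness. Scale it to have slimness $1$, and translate a point realizing the slimness to the origin. By Lemma~\ref{lem_circ} and the bound $\Phi\geq\kappa$, its perimeter is at least $\kappa$. Hence $\eta(N)\leq1/\kappa$.

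The extremal triangle in Lemma~\ref{lem_base} has perimeter $\kappa$ and slimness at least $1$. So equality holds.
\end{proof}

\section{Proofs of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_alpha}]
Take $F$ and $Q$ from Lemma~\ref{lem_auerbach}, and let $c$ be the boundary of $Q$, so that $\ell(c)=8$. Extend $F$ to a $1$-Lipschitz map $G:\ell^\infty(V)\to\ell^\infty_2$.

Suppose $T$ is an integral current with $\partial T=\cur c$, supported in the $r$-neighborhood of $c$. Then $G_\#T$ is a planar $2$-current of finite mass with the same boundary as the square $[-1,1]^2$. By the constancy theorem it equals the square, so its support contains $0$. On the other hand, its support lies in the closed $r$-neighborhood of the boundary of the square. Hence $r\geq1=\ell(c)/8$.

This proves the first statement and $\alpha_0\geq\frac18$. The reverse inequality follows from Lemma~\ref{lem_upper}.
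\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
If \eqref{eq_liminf} holds, then $X$ asymptotically contains a normed plane by Proposition~\ref{prop_plane}. If $\R^2$ embeds quasi-isometrically in $X$, then some asymptotic cone of $X$ contains a bilipschitz plane, and Lemma~\ref{lem_blowup} gives the same conclusion. In both cases Proposition~\ref{prop_square} yields $\rho_\infty(X)\geq\frac18$.

Now let $X$ be the standard Cayley graph of $\Z^2$, drawn in the plane with the $\ell^1$-norm. This plane is isometric to $\ell^\infty_2$, and loops in $X$ have the same length in both spaces. The inclusion changes distances by a bounded amount, and every point of the plane is within distance $1$ of $X$. Moving the vertices of a filling from Lemma~\ref{lem_upper} to nearby points of $X$ gives $\rho(X)\leq\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Part (1) follows from Proposition~\ref{prop_dehn} and Theorem~\ref{thm_gap}. Part (2) is contained in Proposition~\ref{prop_dehn}.
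\end{proof}

For the second part of Theorem~\ref{thm_slim} we recall three facts about a $\Z^2$-periodic Riemannian metric on $\R^2$.
\begin{itemize}
\item Its distance function differs by a bounded amount from the distance of a norm, called the {\em stable norm} \cite{Bur92}.
\item The stable norm is strictly convex \cite{Ban94}.
\item Stable norms are dense among strictly convex norms on $\R^2$, for uniform convergence on compact sets \cite{MPS12}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm_slim}]
Let $N$ be the octagonal norm and $\theta>0$. The norm $N_\theta=N+\theta\,|\cdot|$ is strictly convex, so all its geodesics are straight segments. Since $N\leq N_\theta\leq(1+\theta)N$, inequality \eqref{eq_compare} and Proposition~\ref{prop_octagon} show that $V=(\R^2,N_\theta)$ satisfies
\[\Omega_V(t)=\eta(N_\theta)\,t\leq(1+\theta)\,\eta_8\,t.\]
This proves (1). The choice $\theta=\frac1{100}$ already gives a constant below $0.1491<\eta_0$.

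For (2), use (1), the density of stable norms and \eqref{eq_compare} to find a periodic Riemannian plane $X$ whose stable norm $N'$ satisfies $\eta(N')\leq\eta_8+\eps$.

Consider geodesic triangles in $X$ of perimeter at most $t_n$, where $t_n\to\infty$. Translate each by an element of $\Z^2$ so that one vertex lies in the unit square, and scale by $1/t_n$. Along a subsequence the sides converge to $N'$-geodesics. These are straight because $N'$ is strictly convex. The limit triangle has perimeter at most $1$, hence slimness at most $\eta(N')$.

The rescaled distances converge uniformly to the distance of $N'$, so the slimness of the rescaled triangles converges to that of the limit. Therefore
\[\limsup_{t\to\infty}\frac{\Omega_X(t)}t\leq\eta(N')\leq\eta_8+\eps.\]
Both $V$ and $X$ are quasi-isometric to $\R^2$, so neither is Gromov hyperbolic.
\end{proof}

\end{document}
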